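\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

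\title{Phase retrieval and operator recovery for irreducible representations of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $v$ in a unitary representation $\pi$ is called \emph{maximal spanning} if the numbers $\langle A\pi(g)v,\pi(g)v\rangle$ determine every Hilbert--Schmidt operator $A$. The orbit of such a vector does phase retrieval.

We prove that a generic vector is maximal spanning in every infinite-dimensional irreducible CCR representation of a second countable locally compact group. The same holds for a generic admissible vector in every infinite-dimensional square-integrable representation. We also show that the CCR condition cannot be relaxed to the GCR condition.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Phase retrieval asks when a vector in a Hilbert space can be reconstructed from the absolute values of its inner products with a known family of vectors. In the standard examples from signal analysis and quantum mechanics this family is one orbit of a group representation: the time-frequency shifts of a window, the dilates and translates of a wavelet, or a system of coherent states. A basic problem is to decide which irreducible representations have an orbit that does phase retrieval. So far it has been treated one family of groups at a time.

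In this paper we solve the problem, in a stronger linear form, for all infinite-dimensional irreducible representations that are CCR or square-integrable. \emph{Throughout, $G$ is a second countable locally compact group with a left Haar measure, and representations are strongly continuous unitary representations on separable complex Hilbert spaces.}

Let $(\pi,\cH)$ be a representation of $G$. A vector $v\in\cH$ \emph{does phase retrieval} if each $x\in\cH$ is determined, up to a scalar of modulus one, by the function $g\mapsto|\langle x,\pi(g)v\rangle|$. It is \emph{maximal spanning}, or does \emph{operator recovery}, if the only Hilbert--Schmidt operator $A$ with
\[
\langle A\pi(g)v,\pi(g)v\rangle=0\quad\text{for all }g\in G
\]
is $A=0$. Write $xy^{*}$ for the rank one operator $\langle\,\cdot\,,y\rangle x$. Taking $A=xx^{*}-yy^{*}$ shows that maximal spanning vectors do phase retrieval.

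The representation $\pi$ is \emph{CCR} if the operator
\[
\pi(f)\eqdf\int_{G}f(g)\pi(g)\dd g
\]
is compact for every $f\in L^{1}(G)$. A vector $v$ is \emph{admissible} if $g\mapsto\langle x,\pi(g)v\rangle$ lies in $L^{2}(G)$ for all $x$, and $\pi$ is \emph{square-integrable} if it is irreducible and has a non-zero admissible vector. The admissible vectors then form a Hilbert space $\cD_{\pi}$ under a natural graph norm (see \S\ref{sec:reps}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $(\pi,\cH)$ be an infinite-dimensional irreducible representation of $G$.
\begin{enumerate}
\item[(i)] If $\pi$ is CCR, then the maximal spanning vectors form a dense $G_{\delta}$ subset of $\cH$.
\item[(ii)] If $\pi$ is square-integrable, then the admissible maximal spanning vectors form a dense $G_{\delta}$ subset of $\cD_{\pi}$.
\end{enumerate}
In particular, in both cases $\pi$ has an orbit that does phase retrieval.
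\end{thm}

\begin{rem}\label{rem:projective}
Theorem \ref{thm:main} also covers projective representations. These lift to a central extension of $G$ by the circle $\T$, and lifting preserves the hypotheses and the set of operators $\pi(g)vv^{*}\pi(g)^{*}$. It therefore covers representations that are square-integrable modulo the centre as well.
\end{rem}

For many groups every irreducible representation is CCR.

\begin{cor}\label{cor:groups}
Let $G$ be the group of rational points of a connected reductive group over a local field, a connected nilpotent Lie group, or the automorphism group of a locally finite regular tree. Then every infinite-dimensional irreducible representation of $G$ has a maximal spanning vector.
\end{cor}

\begin{example}
Let $\Lambda$ be any infinite second countable locally compact abelian group. Translations and modulations give a square-integrable projective representation of $\Lambda\times\hat{\Lambda}$ on $L^{2}(\Lambda)$. Hence for a generic window, the modulus of the short-time Fourier transform on $\Lambda$ determines every signal up to a phase.
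\end{example}

The admissibility in part (ii) makes the orbit a continuous tight frame. In the language of quantum measurement, we obtain an informationally complete covariant observable generated by a \emph{pure} state.

\begin{cor}\label{cor:povm}
Every infinite-dimensional square-integrable representation has a vector $v$ such that
\[
E\longmapsto\int_{E}\pi(g)vv^{*}\pi(g)^{*}\dd g
\]
is a normalized positive operator valued measure on $G$ whose outcome distributions distinguish any two density operators.
\end{cor}

The proof of Theorem \ref{thm:main} takes place in the \emph{conjugation representation} $\alpha=\pi\otimes\bar{\pi}$ on the space $\X$ of Hilbert--Schmidt operators,
\[
\alpha(g)A\eqdf\pi(g)A\pi(g)^{*}.
\]
A vector $v$ is maximal spanning exactly when $vv^{*}$ is cyclic for $\alpha$. There are thus two possible obstructions. The multiplicities in $\alpha$ might be too large for any cyclic vector to exist, or the cyclic vectors might all avoid the very thin set of operators of the form $vv^{*}$.

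Call a sequence $(g_{n})$ in $G$ \emph{escaping} for $\pi$ if $\pi(f)\pi(g_{n})\to0$ strongly for every $f\in L^{1}(G)$. One escaping sequence is enough to remove the second obstruction.

\begin{thm}\label{thm:criterion}
Let $\pi$ be a representation of $G$, not necessarily irreducible, that has an escaping sequence. Then $\pi$ has a maximal spanning vector if and only if $\pi\otimes\bar{\pi}$ is cyclic, and in that case the maximal spanning vectors form a dense $G_{\delta}$ set.
\end{thm}

The idea is to perturb $v$ by a small multiple of $\pi(g_{n})^{-1}y$. The two cross terms in the resulting rank one operator vanish in the limit after averaging, so the quadratic problem behaves like a linear one. The first obstruction is removed by the next result.

\begin{thm}\label{thm:cyclic}
If $\pi$ is an irreducible CCR representation, then $\pi\otimes\bar{\pi}$ is cyclic.
\end{thm}

For a finite group this says that an irreducible representation $\sigma$ occurs in $\pi\otimes\bar{\pi}$ at most $\dim\sigma$ times, as one sees by comparing the dimensions of $\pi$ and $\pi\otimes\sigma$. In our proof the role of $\dim\pi$ is played by the best constant in a local form of Schur orthogonality.

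We next consider how far the hypotheses can be weakened. An irreducible representation is \emph{GCR} if the norm closure of $\pi(L^{1}(G))$ merely contains the compact operators. For these the first obstruction does occur.

\begin{prop}\label{prop:counterexample}
The free group of rank three has an infinite-dimensional irreducible GCR representation with no maximal spanning vector.
\end{prop}

Finite-dimensional representations have no escaping sequences, and we prove nothing about their maximal spanning vectors. Nor do we decide whether the weaker property of phase retrieval holds for all irreducible representations.

\subsection{Earlier work}

The maximal span property of frames was introduced in \cite{BBCE}. Li, Juste, Brennan, Cheng and Han \cite{LJBCH} proved that irreducible projective representations of finite abelian groups have maximal spanning vectors, and conjectured the same for all finite groups. Bartusel, F\"uhr and Oussa \cite{BFO} verified this for the affine groups of prime fields, using the reformulation in terms of cyclic vectors. Theorem \ref{thm:main} proves the analogue of the conjecture for infinite-dimensional CCR and square-integrable representations, and Proposition \ref{prop:counterexample} shows that it does not extend to all irreducible representations.

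For the Schr\"odinger representation, operator recovery is governed by the zero set of the ambiguity function; see Kiukas, Lahti, Schultz and Werner \cite{KLSW}. Cheng, Lo and Xu \cite{CLX} constructed maximal spanning windows for several classes of locally compact abelian groups. Phase retrieval for Cauchy wavelets is due to Mallat and Waldspurger \cite{MW}. Very recently F\"uhr \cite{Fu} studied phase retrieval and operator recovery for wavelet transforms in arbitrary dimension by describing the commutant of $\alpha$. Another close predecessor of Theorem \ref{thm:main} is the following result, proved by induction using Kirillov's lemma.

\begin{thm}[F\"uhr--Oussa \cite{FO}]
Every irreducible representation of a connected, simply connected nilpotent Lie group has a vector that does phase retrieval.
\end{thm}

Corollary \ref{cor:groups} strengthens this conclusion to operator recovery. For general square-integrable representations, a sufficient condition for informational completeness was given in \cite{CDLL}, assuming that the commutator subgroup acts by a character on the range of the generating state. Halvdansson \cite{Hal} points out the difficulty of finding, for a general group, an admissible operator whose translates span a dense subspace of a Schatten class. For the Hilbert--Schmidt class, Theorem \ref{thm:main}(ii) supplies one of rank one.

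Several of our tools are classical. Adding far translates to a vector in a Baire category argument is familiar from the theory of hypercyclic operators. Dixmier and Mar\'echal \cite{DiMa} showed that the cyclic vectors of a von Neumann algebra are generic as soon as one exists. The alternative between an invariant trace and asymptotically singular translates, used in \S\ref{sec:proofs}, goes back in the commutative case to Hajian and Kakutani \cite{HK}. Von Neumann dimension is a known obstruction to cyclicity in Gabor analysis \cite{Bek}.

\subsection{Outline of the paper}

In \S\ref{sec:background} we collect the facts we use about representations and von Neumann algebras. In \S\ref{sec:escape} we construct escaping sequences and show that they kill cross terms. The perturbation argument is in \S\ref{sec:perturb}, and Theorem \ref{thm:cyclic} is proved in \S\ref{sec:multiplicity}. In \S\ref{sec:proofs} we combine these to prove the remaining results.

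\section{Background}\label{sec:background}

\subsection{Unitary representations}\label{sec:reps}

Inner products are linear in the first variable, and $\KK(\cH)$ denotes the compact operators. The modular function $\Delta$ is normalized by $\int\phi(xg)\dd x=\Delta(g)^{-1}\int\phi(x)\dd x$.

We use the structure theory of $C^{*}$-algebras of compact operators \cite[\S1.4]{Ar}. Such an algebra is the direct sum of its minimal ideals. These act on mutually orthogonal subspaces $\cH_{i}\otimes F_{i}$ as $\KK(\cH_{i})\otimes1$, with $\dim F_{i}<\infty$. Consequently a CCR representation is a direct sum of irreducible ones with finite multiplicities, and if $\pi$ is irreducible and CCR then $\pi(C_{c}(G))$ is dense in $\KK(\cH)$.

Let $\pi$ be square-integrable. By Duflo and Moore \cite{DuMo}, $\pi$ is contained in the left regular representation $\lambda$, and there is an injective positive self-adjoint operator $C$ with domain $\cD_{\pi}$ such that
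\begin{equation}\label{eq:schur}
\int_{G}\langle x,\pi(g)v\rangle\overline{\langle y,\pi(g)w\rangle}\dd g=\langle x,y\rangle\langle Cw,Cv\rangle
\end{equation}
for $x,y\in\cH$ and $v,w\in\cD_{\pi}$. If $G$ is unimodular then $C$ is a scalar. We give $\cD_{\pi}$ the graph norm of $C$. From \eqref{eq:schur},
\begin{equation}\label{eq:semi}
\|C\pi(g)^{-1}v\|=\Delta(g)^{1/2}\|Cv\|,
\end{equation}
so $C$ commutes with $\pi(\ker\Delta)$. Let $E_{R}\eqdf\mathbf{1}_{[1/R,R]}(C)$. Bessel's inequality and \eqref{eq:schur} give $\|\pi(f)C^{-1}E_{R}\|_{\HS}\leq\|f\|_{2}$ for $f\in C_{c}(G)$. Hence
\begin{equation}\label{eq:compact}
\pi(f)E_{R}\text{ is compact for all }f\in L^{1}(G)\text{ and }R>1.
\end{equation}
In particular, square-integrable representations of unimodular groups are CCR.

\subsection{Von Neumann algebras}\label{sec:vn}

Let $\M$ be a von Neumann algebra on a separable Hilbert space. By a \emph{module} we mean a separable Hilbert space with a normal unital representation of $\M$. Let $\tau$ be a normal tracial state on $\M$. Its support $z_{\tau}$ is a central projection, and we put $\|b\|_{\tau}=\tau(b^{*}b)^{1/2}$. For every module $\Y$ there are projections $p_{k}\in\M z_{\tau}$ with
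\[
z_{\tau}\Y\cong\bigoplus_{k}L^{2}(\M z_{\tau},\tau)p_{k},\qquad\text{and one sets}\qquad\dim_{\tau}\Y\eqdf\sum_{k}\tau(p_{k}).
\]
We need three standard facts of Murray--von Neumann theory; see \cite[Chapter V]{Ta}.
\begin{enumerate}
\item[(D1)] The dimension is additive, is continuous along increasing unions, and vanishes only if $z_{\tau}\Y=0$.
\item[(D2)] If $Q_{A}$ is the smallest projection in $\M$ fixing the vector $A$, then $\dim_{\tau}\overline{\M A}=\tau(Q_{A})$. More generally, the dimension of the module generated by $A_{1},\ldots,A_{n}$ depends only on the set of relations $\{(b_{k})\in\M^{n}:\sum b_{k}A_{k}=0\}$.
\item[(D3)] $\Y$ is cyclic if and only if $\dim_{\tau}\Y\leq1$ for every normal tracial state $\tau$.
\end{enumerate}
The condition in (D3) says that $\Y$ embeds in the standard module $L^{2}(\M)$. Over the properly infinite part of $\M$ this holds automatically.

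We also use the positive cone $\cP\subset L^{2}(\M)$ \cite{Haa}. It is closed and convex, and inner products of its elements are non-negative. Each normal positive functional is $\omega_{\xi}=\langle\,\cdot\,\xi,\xi\rangle$ for a unique $\xi\in\cP$, and
\begin{equation}\label{eq:ps}
\|\xi-\zeta\|^{2}\leq\|\omega_{\xi}-\omega_{\zeta}\|\qquad(\xi,\zeta\in\cP).
\end{equation}
The unitary group of $\M$ acts unitarily on $L^{2}(\M)$ by $\xi\mapsto u\xi u^{*}$. This action preserves $\cP$, and $\omega_{u\xi u^{*}}(b)=\omega_{\xi}(u^{*}bu)$.

\begin{lem}\label{lem:cone}
Let $\sigma$ be a representation of $G$ preserving a closed convex cone $\cP$ on which inner products are non-negative. Suppose that $\cP$ contains no non-zero invariant vector. Then for each $\zeta\in\cP$ and $\varepsilon>0$ there is a finite set $F\subset G$ such that
\[
\min_{h\in F}\langle\sigma(h)\xi,\zeta\rangle\leq\varepsilon\|\xi\|\quad\text{for all }\xi\in\cP.
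\]
\end{lem}

\begin{proof}
The element of least norm in the closed convex hull of $\sigma(G)\zeta$ is invariant, hence zero. So some finite convex combination of vectors $\sigma(h)^{-1}\zeta$ has norm at most $\varepsilon$. Take its inner product with $\xi$.
\end{proof}

From now on $\M\eqdf\alpha(G)''$, acting on $\X$. Its submodules are the closed $\alpha$-invariant subspaces of $\X$.

\section{Escaping sequences}\label{sec:escape}

Fix dense sequences $(f_{j})$ in $L^{1}(G)$ and $(x_{k})$ in $\cH$, and let
\[
\beta(g)\eqdf\sum_{j,k}2^{-j-k}\min\bigl(1,\|\pi(f_{j})\pi(g)x_{k}\|\bigr).
\]
Then $(g_{n})$ is escaping for $\pi$ if and only if $\beta(g_{n})\to0$. Since $\pi(f)\pi(h)\in\pi(L^{1}(G))$, an escaping sequence satisfies
\begin{equation}\label{eq:translate}
\beta(hg_{n})\to0\quad\text{for each fixed }h\in G.
\end{equation}

\begin{lem}\label{lem:exist}
Let $\pi$ be irreducible and infinite-dimensional.
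\begin{enumerate}
\item[(i)] If $\pi$ is CCR, then it has an escaping sequence.
\item[(ii)] If $\pi$ is square-integrable and $G$ is not unimodular, then $\pi$ has an escaping sequence $(g_{n})$ such that $\Delta(g_{n})\to0$ and $(g_{n}^{-1})$ is escaping for $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Schur's lemma $\alpha$ has no non-zero invariant vector. Let $(e_{i})$ be an orthonormal basis of $\cH$ and $D=\sum_{i}2^{-i}e_{i}e_{i}^{*}$. Lemma \ref{lem:cone}, applied to the cone of positive operators in $\X$, gives $g_{n}$ with
\[
\sum_{i,j}2^{-i-j}|\langle\pi(g_{n})e_{i},e_{j}\rangle|^{2}=\langle\alpha(g_{n})D,D\rangle\to0.
\]
Thus $\pi(g_{n})\to0$ weakly. As $\pi(f)$ is compact, $\pi(f)\pi(g_{n})\to0$ strongly.

(ii) The group $\ker\Delta$ is not compact, because a group with a compact normal subgroup and abelian quotient is unimodular. Let $s_{n}\to\infty$ in $\ker\Delta$. Matrix coefficients of $\lambda$ vanish at infinity, so $\pi(s_{n})\to0$ weakly. By \eqref{eq:compact},
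\[
\pi(f)\pi(s_{n})E_{R}=\pi(f)E_{R}\pi(s_{n})\to0
\]
strongly for every $R$. Hence $(s_{n})$ is escaping. Choose $h_{n}$ with $\Delta(h_{n})<1/n$. By \eqref{eq:translate} we can take $g_{n}=h_{n}s_{k(n)}$ with $\beta(g_{n})<1/n$.

For $f,\xi\in C_{c}(G)$ we have $\lambda(f)\lambda(g_{n})^{-1}\xi=f_{n}'*\xi$, where $f_{n}'(x)=\Delta(g_{n})f(xg_{n})$. Here $\|f_{n}'\|_{2}=\Delta(g_{n})^{1/2}\|f\|_{2}\to0$, and right convolution by $\xi$ is bounded on $L^{2}(G)$. So $(g_{n}^{-1})$ is escaping for $\lambda$. Finally $\alpha\subset\lambda\otimes\bar{\pi}$, which is a multiple of $\lambda$ by Fell's absorption principle.
\end{proof}

\begin{lem}\label{lem:cross}
Let $(g_{n})$ be escaping for $\pi$, let $v,y\in\cH$, and put $w_{n}=\pi(g_{n})v$. Then for all $f\in L^{1}(G)$, both $\alpha(f)(w_{n}y^{*})$ and $\alpha(f)(yw_{n}^{*})$ tend to $0$ in $\X$.
\end{lem}

\begin{proof}
Let $(e_{j})$ be an orthonormal basis, let $\Pi_{J}$ be the projection onto the span of $e_{1},\ldots,e_{J}$, and let $\phi_{j}(g)=\langle e_{j},\pi(g)y\rangle$. Expanding $\pi(g)y$ in the basis gives
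\[
\Bigl\|\alpha(f)(w_{n}y^{*})-\sum_{j\leq J}\bigl(\pi(f\phi_{j})w_{n}\bigr)e_{j}^{*}\Bigr\|_{\HS}\leq\|v\|\int_{G}|f(g)|\,\|(1-\Pi_{J})\pi(g)y\|\dd g.
\]
For fixed $J$ the finite sum tends to $0$ as $n\to\infty$. The right hand side is independent of $n$ and tends to $0$ as $J\to\infty$. The second assertion follows by taking adjoints.
\end{proof}

\section{Perturbation of a generic vector}\label{sec:perturb}

In this section $\cD$ denotes either $\cH$ or, when $\pi$ is square-integrable, $\cD_{\pi}$. For $v\in\cD$ let $P_{v}\in\M'$ be the projection onto $\overline{\M(vv^{*})}$. For each $A\in\X$ the function
\[
d_{A}(v)\eqdf\|(1-P_{v})A\|=\inf_{b\in\M}\|A-b(vv^{*})\|
\]
is upper semicontinuous on $\cD$, and $|d_{A}-d_{A'}|\leq\|A-A'\|$. Let $A$ run through a countable dense subset of $\X$. The maximal spanning vectors are the common zeros of these functions, so they form a $G_{\delta}$ set.

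Call $v$ \emph{stable} if every $d_{A}$ is continuous at $v$. A semicontinuous function on a complete metric space is continuous on a dense $G_{\delta}$ set, so stable vectors are dense in $\cD$. It therefore suffices to show that stable vectors are maximal spanning.

For the rest of the section, fix a stable vector $v$ and an escaping sequence $(g_{n})$ for $\pi$ such that
\begin{equation}\label{eq:bounded}
\sup_{n}\|\pi(g_{n})^{-1}y\|_{\cD}<\infty\quad\text{for all }y\in\cD.
\end{equation}
This condition is automatic if $\cD=\cH$. Let $z_{v}$ be the smallest central projection of $\M$ dominating $1-P_{v}$. Then $v$ is maximal spanning if and only if $z_{v}=0$.

\begin{prop}\label{prop:key}
Let $f\in L^{1}(G)$, and let $m_{n}\in\M$ be contractions such that
\[
m_{n}\alpha(f)\alpha(g_{n})(vv^{*})\to0.
\]
Then $z_{v}\,m\,\alpha(f)=0$ for every weak cluster point $m$ of $(m_{n})$.
\end{prop}

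\begin{proof}
Fix $y\in\cD$ and $A\in(1-P_{v})\X$. Given $\varepsilon>0$, let
\[
v_{n}\eqdf v+\varepsilon\pi(g_{n})^{-1}y,\qquad w_{n}\eqdf\pi(g_{n})v.
\]
By \eqref{eq:bounded}, $\|v_{n}-v\|_{\cD}\leq K\varepsilon$ with $K$ independent of $n$ and $\varepsilon$. We have
\[
\alpha(g_{n})(v_{n}v_{n}^{*})=\alpha(g_{n})(vv^{*})+\varepsilon(w_{n}y^{*}+yw_{n}^{*})+\varepsilon^{2}yy^{*}.
\]
The vector $Z_{n}=\varepsilon^{-2}m_{n}\alpha(f)\alpha(g_{n})(v_{n}v_{n}^{*})$ lies in the range of $P_{v_{n}}$, so $|\langle Z_{n},A\rangle|\leq\|Z_{n}\|\,\|P_{v_{n}}A\|$. By the hypothesis and Lemma \ref{lem:cross}, $Z_{n}-m_{n}\alpha(f)(yy^{*})\to0$. Therefore
\[
\limsup_{n\to\infty}|\langle m_{n}\alpha(f)(yy^{*}),A\rangle|\leq\|f\|_{1}\|y\|^{2}\sup_{\|w-v\|_{\cD}\leq K\varepsilon}\|P_{w}A\|.
\]
The left hand side does not depend on $\varepsilon$. The right hand side tends to $0$ with $\varepsilon$, because $\|P_{w}A\|^{2}=d_{A}(v)^{2}-d_{A}(w)^{2}$ and $v$ is stable. Hence $\langle m\alpha(f)(yy^{*}),A\rangle=0$.

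By polarization the operators $yy^{*}$, $y\in\cD$, span a dense subspace of $\X$. So $(1-P_{v})m\alpha(f)=0$. The elements of $\M$ annihilated by $1-P_{v}\in\M'$ form the ideal $\M(1-z_{v})$, and the result follows.
\end{proof}

Our first use of this is the case in which the translates of $vv^{*}$ become singular.

\begin{lem}\label{lem:singular}
Suppose that there are $p_{n}\in\M$ with $0\leq p_{n}\leq z_{v}$ such that $p_{n}\to0$ strongly and $(z_{v}-p_{n})\alpha(g_{n})(vv^{*})\to0$. Then $z_{v}=0$.
\end{lem}

\begin{proof}
Let $f\in L^{1}(G)$, $a=\alpha(f)$ and $b_{n}=ap_{n}a^{*}$. Then $b_{n}\geq0$ and $b_{n}\to0$ strongly. Choose $t_{n}\to0$ positive and so slowly that $\|b_{n}A\|/t_{n}\to0$ for all $A$ in a countable dense subset of $\X$. The contractions
\[
m_{n}\eqdf z_{v}\,t_{n}(t_{n}+b_{n})^{-1}
\]
satisfy $\|(z_{v}-m_{n})A\|\leq\|b_{n}A\|/t_{n}$, so $m_{n}\to z_{v}$ strongly. Moreover $\|m_{n}ap_{n}\|^{2}\leq\|m_{n}b_{n}m_{n}\|\leq t_{n}$. Writing $m_{n}a=m_{n}a(z_{v}-p_{n})+m_{n}ap_{n}$, we see that $m_{n}a\,\alpha(g_{n})(vv^{*})\to0$. Proposition \ref{prop:key} gives $z_{v}\alpha(f)=0$. Now let $f$ run through an approximate identity.
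\end{proof}

\section{Multiplicities in the conjugation representation}\label{sec:multiplicity}

In this section we prove Theorem \ref{thm:cyclic}. Representations may be finite-dimensional here.

\subsection{A local Schur inequality}

We say that $\pi$ satisfies a \emph{local Schur inequality} if for some compact neighbourhood $U$ of the identity,
\begin{equation}\label{eq:local}
c\eqdf\sup\bigl\{\|\pi(f)\|_{\HS}^{2}:f\in L^{2}(U),\ \|f\|_{2}\leq1\bigr\}<\infty.
\end{equation}

\begin{prop}\label{prop:local}
If $\pi$ is irreducible and satisfies a local Schur inequality, then $\pi\otimes\bar{\pi}$ is cyclic.
\end{prop}

\begin{proof}
Let $(e_{i})$ be an orthonormal basis of $\cH$. Let $\sigma$ be any representation, with orthonormal basis $(\eta_{j})$, and let $\xi$ be a vector for $\sigma$. Put $\phi_{j}(g)=\langle\sigma(g)\xi,\eta_{j}\rangle$. Since $\sum_{j}|\phi_{j}|^{2}=\|\xi\|^{2}$, for $f\in L^{2}(U)$ we have
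\begin{equation}\label{eq:tensor}
\sum_{i}\|(\pi\otimes\sigma)(f)(e_{i}\otimes\xi)\|^{2}=\sum_{j}\|\pi(f\phi_{j})\|_{\HS}^{2}\leq c\|f\|_{2}^{2}\|\xi\|^{2}.
\end{equation}
Fix a normal tracial state $\tau$ on $\M$. By (D3) we have to show that $\dim_{\tau}\X\leq1$.

\emph{Step 1: a central cutoff.} For a unit vector $x\in\cH$ and a positive $b\in\M$, let
\[
\Phi_{x}(b)\eqdf\sum_{i}\langle b(e_{i}x^{*}),e_{i}x^{*}\rangle.
\]
This is independent of the basis and weakly lower semicontinuous in $b$, and $\Phi_{x}(\alpha(g)^{-1}b\,\alpha(g))=\Phi_{\pi(g)x}(b)$. Let $u\in L^{2}(U)$ be a probability density and $a=\alpha(u)^{*}\alpha(u)$. Consider the set of all $b\in\M$ with
\[
0\leq b\leq z_{\tau},\qquad\tau(b)=\tau(a),\qquad\Phi_{x}(b)\leq c\|u\|_{2}^{2}\ \text{ for all unit vectors }x.
\]
It contains $az_{\tau}$, by \eqref{eq:tensor} with $\sigma=\bar{\pi}$. It is convex, weakly compact and invariant under conjugation by $\alpha(G)$. Its unique element $b_{0}$ of least norm $\|\cdot\|_{\tau}$ is therefore central. The central projection $z=\mathbf{1}_{[1/2,1]}(b_{0})\leq z_{\tau}$ satisfies
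\begin{equation}\label{eq:cutoff}
\sup_{\|x\|=1}\sum_{i}\|z(e_{i}x^{*})\|^{2}<\infty
\end{equation}
and $\tau(z)\geq2\tau(a)-1$. As $u$ concentrates at the identity, $\tau(z)\to1$, and hence $\dim_{\tau}z\X\to\dim_{\tau}\X$. It is enough to prove that $\dim_{\tau}z\X\leq1$.

\emph{Step 2: Frobenius reciprocity.} Let $\cK=L^{2}(\M z_{\tau},\tau)$, and define a representation of $G$ on $\cK$ by $\sigma(g)\xi=\xi\alpha(g)^{-1}$. It commutes with the left action of $\M$. By Schur's lemma the space $\cL$ of bounded intertwiners from $\pi$ to $\pi\otimes\sigma$ is a Hilbert space, and
\begin{equation}\label{eq:isotypic}
\cH\otimes\cL\to\cH\otimes\cK,\qquad x\otimes J\mapsto Jx,
\end{equation}
is an isometry intertwining $\pi\otimes1$ with $\pi\otimes\sigma$. The action $J\mapsto(1\otimes b)J$ makes $\cL$ an $\M$-module and \eqref{eq:isotypic} a module map. We claim that
\begin{equation}\label{eq:frobenius}
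\dim_{\tau}z\X\leq\dim_{\tau}\cL.
\end{equation}

Write $z\X\cong\bigoplus_{k}\cK p_{k}$, and let $A$ lie in the algebraic sum of the spaces $\M p_{k}$. Then $\|bA\|\leq K_{A}\|b\|_{\tau}$ for all $b\in\M$ and some constant $K_{A}$. Each $bA\in\X$ is an operator on $\cH$. We define $J_{A}:\cH\to\cH\otimes\cK$ by
\[
\langle J_{A}x,y\otimes b^{*}\rangle=\langle(bA)x,y\rangle=\langle bA,z(yx^{*})\rangle\qquad(y\in\cH,\ b\in\M z_{\tau}).
\]
Taking $y=e_{i}$ and summing gives $\|J_{A}x\|^{2}\leq K_{A}^{2}\sum_{i}\|z(e_{i}x^{*})\|^{2}$. So $J_{A}$ is well defined and bounded by \eqref{eq:cutoff}. It belongs to $\cL$, since
\[
\langle J_{A}\pi(g)x,y\otimes b^{*}\rangle=\langle(\alpha(g)^{-1}bA)x,\pi(g)^{-1}y\rangle=\langle J_{A}x,\pi(g)^{-1}y\otimes b^{*}\alpha(g)\rangle.
\]
The map $A\mapsto J_{A}$ is linear and injective, and $J_{bA}=(1\otimes b)J_{A}$. Thus the vectors $p_{1},\ldots,p_{n}$ of $z\X$ satisfy the same relations as their images in $\cL$. Now \eqref{eq:frobenius} follows from (D2) and (D1).

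\emph{Step 3: comparison of traces.} The commutant of $\M$ on $\cH\otimes\cK$ carries the normal trace
\[
T\longmapsto\sum_{i}\langle T(e_{i}\otimes z_{\tau}),e_{i}\otimes z_{\tau}\rangle,
\]
whose value on the projection onto a submodule is the dimension of that submodule. Let $f\in L^{2}(U)$ and $T=(\pi\otimes\sigma)(f)^{*}(\pi\otimes\sigma)(f)$. The image of \eqref{eq:isotypic} reduces $T$, and $T$ acts there as $\pi(f)^{*}\pi(f)\otimes1$. Diagonalizing $\pi(f)^{*}\pi(f)$ bounds the trace of $T$ from below, and \eqref{eq:tensor} bounds it from above:
\[
\|\pi(f)\|_{\HS}^{2}\,\dim_{\tau}\cL\leq c\|f\|_{2}^{2}.
\]
The supremum over $f$ gives $c\dim_{\tau}\cL\leq c$. Since $0<c<\infty$, we get $\dim_{\tau}\cL\leq1$, and \eqref{eq:frobenius} finishes the proof.
\end{proof}

\subsection{Groups with small invariant neighbourhoods}

A locally compact group is \emph{SIN} if the identity has a basis of conjugation invariant neighbourhoods. Grosser and Moskowitz \cite{GM} proved that every SIN group has an open normal subgroup of the form $\R^{n}\times K$ with $K$ compact.

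\begin{lem}\label{lem:sin}
Let $H$ be a central extension of a second countable SIN group by $\T$. Let $\rho$ be an irreducible CCR representation of $H$ in which $\T$ acts by the identity character. Then $\rho$ satisfies a local Schur inequality.
\end{lem}

\begin{proof}
Let $L\supset\T$ be an open normal subgroup of $H$ with $L/\T=\R^{n}\times K$. The preimages of $\R^{n}$ and $K$ in $L$ commute, since commutators define a continuous homomorphism from $\R^{n}$ to the discrete group of characters of $K$. The preimage of $\R^{n}$ is $\R^{a}\times\mathbb{H}$, where $\mathbb{H}$ is a Heisenberg group with centre $\T$ (possibly $\mathbb{H}=\T$). Thus $L=\R^{a}\times L_{1}$, where $L_{1}$ is the central product of $\mathbb{H}$ and the compact preimage $\tilde{K}$ of $K$.

By the Stone--von Neumann theorem, each irreducible representation $\gamma$ of $L_{1}$ in which $\T$ acts by the identity character is the tensor product of the Schr\"odinger representation and an irreducible representation $\kappa$ of $\tilde{K}$. It is square-integrable with formal degree $d_{0}\dim\kappa$, where $d_{0}>0$ is a constant. Schur orthogonality and Bessel's inequality give
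\begin{equation}\label{eq:bessel}
\sum_{\gamma}\|\gamma(\phi)\|_{\HS}^{2}\leq d_{0}^{-1}\|\phi\|_{2}^{2}\qquad(\phi\in L^{1}\cap L^{2}(L_{1})).
\end{equation}

As $L$ is open, $\rho|_{L}$ is CCR, so it is a sum of irreducible representations with finite multiplicities. The group $H$ permutes the isotypic components transitively. Hence $\rho|_{L}$ consists of $k<\infty$ copies of $\bigoplus_{\theta\in\Theta}\theta$, where $\Theta$ is a single $H$-orbit. Each $\theta\in\Theta$ has the form $\chi_{\xi}\otimes\gamma$, where $\chi_{\xi}(t)=e^{i\xi\cdot t}$. Put
\[
\Xi_{\gamma}\eqdf\{\xi\in\R^{a}:\chi_{\xi}\otimes\gamma\in\Theta\}.
\]

We claim that the number of points of $\Xi_{\gamma}$ in a unit ball is bounded independently of the ball and of $\gamma$. Let $W\subset L/\T$ be a compact $H$-invariant neighbourhood of the identity. Let $\Omega$ be the set of characters $\chi$ of $L/\T$ with $|\chi-1|\leq1/4$ on $W$. It is $H$-invariant, so the cardinality of
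\[
\Theta\cap\{\chi\theta:\chi\in\Omega\}
\]
is the same for all $\theta\in\Theta$. To see that it is finite, choose a probability density $u$ supported in the preimage of $W$ with $\|\theta(u)\|\geq3/4$. Then $\|(\chi\theta)(u)\|\geq1/2$ for all $\chi\in\Omega$, whereas $\rho(u)$ is compact. Since $\Omega$ contains $\chi_{\xi}$ for all small $\xi$, the claim follows.

Let $B$ be the unit ball of $\R^{a}$, and let $f\in L^{2}(L)$ have compact support in $B\times L_{1}$. By the claim and the Plancherel--P\'olya inequality, there is a constant $M$ independent of $\gamma$ and $f$ such that
\[
\sum_{\xi\in\Xi_{\gamma}}\Bigl\|\int_{B}e^{i\xi\cdot t}\gamma(f(t,\cdot))\dd t\Bigr\|_{\HS}^{2}\leq M\int_{B}\|\gamma(f(t,\cdot))\|_{\HS}^{2}\dd t.
\]
Summing over $\gamma$ and using \eqref{eq:bessel} gives $\|\rho(f)\|_{\HS}^{2}\leq kMd_{0}^{-1}\|f\|_{2}^{2}$.
\end{proof}

\subsection{Arbitrary CCR representations}

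\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Suppose first that $G$ is compactly generated. Let $\tau$ be a normal tracial state on $\M$, and let $N$ be the kernel of the action of $G$ on $z_{\tau}\X$. Then $z_{\tau}\X$ lies in the space $\X^{N}$ of $N$-invariant vectors. By (D3) it suffices to show that $\X^{N}$ is cyclic.

\emph{Step 1: $G/N$ is SIN.} The argument is the classical one for maximally almost periodic groups. The function $\ell(g)=\|1-\alpha(g)\|_{\tau}$ is a continuous class function on $G/N$ that vanishes only at the identity. Let $S$ be a compact symmetric generating set of $G/N$ and $U$ a compact neighbourhood of the identity. For some $\delta>0$ we have $\ell\geq\delta$ on the compact set $\{sus^{-1}:s\in S,\,u\in U\}\setminus\operatorname{int}U$. The neighbourhood $\{u\in U:\ell(u)<\delta\}$ is then preserved under conjugation by $S$, hence by all of $G/N$.

\emph{Step 2: Clifford theory.} The compact operators commuting with $\pi(N)$ form a non-zero $C^{*}$-algebra normalized by $\pi(G)$. Decompose it as $\bigoplus_{i}\KK(\cH_{i})\otimes1$, as in \S\ref{sec:reps}. By irreducibility $G$ permutes the spaces $\cH_{i}\otimes F_{i}$ transitively, and the stabilizer $G_{0}$ of one of them, $\cH_{0}\otimes F_{0}$, acts irreducibly on it. The subgroup $G_{0}$ is open and contains $N$. Since $\X^{N}=\bigoplus_{i}\HS(\cH_{i})\otimes1$, it suffices to find a vector in $\HS(\cH_{0})\otimes1$ that is cyclic for $G_{0}$.

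Automorphisms of $\KK(\cH_{0})$ are implemented by unitaries. So each $g\in G_{0}$ acts on $\cH_{0}\otimes F_{0}$ as a tensor product of two unitaries. The pairs $(g,b)$ for which $g$ acts as $a\otimes b$, for some $a$, form a closed subgroup $\tilde{G}_{0}$ of $G_{0}\times U(F_{0})$. It is a central extension of $G_{0}$ by $\T$, and $\rho(g,b)=a$ is an irreducible representation of it on $\cH_{0}$. We parametrize $\T$ so that it acts in $\rho$ by the identity character.

We have $\rho(g,b)\otimes1=\pi(g)(1\otimes b^{-1})$ on $\cH_{0}\otimes F_{0}$. Expanding $b^{-1}$ in matrix units $e_{jk}$ shows that $\rho(f)\otimes1$ is a finite sum of operators $\pi(f_{jk})(1\otimes e_{jk})$ with $f_{jk}\in L^{1}(G_{0})$. Hence $\rho$ is CCR.

Each $g\in N$ acts as $1\otimes b$ for a unique $b$. This lifts $N$ to a closed normal subgroup of $\tilde{G}_{0}$ inside $\ker\rho$. The quotient is a central extension of the SIN group $G_{0}/N$ by $\T$. By Lemma \ref{lem:sin} and Proposition \ref{prop:local}, $\rho\otimes\bar{\rho}$ is cyclic. This is the representation of $G_{0}$ on $\HS(\cH_{0})\otimes1$, so the compactly generated case is proved.

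\emph{Step 3: general $G$.} Choose $f\in C_{c}(G)$ such that $\pi(f)$ is self-adjoint and within $1/4$ of a rank one projection. The spectral projection of $\pi(f)$ for $(1/2,\infty)$ is a rank one projection $ww^{*}$. Write $G$ as an increasing union of compactly generated open subgroups $G_{n}$ containing the support of $f$, and let $\cH^{(n)}$ be the closed span of $\pi(G_{n})w$.

We have $ww^{*}\in\pi(G_{n})''$. So any operator on $\cH^{(n)}$ commuting with $G_{n}$ has the cyclic vector $w$ as an eigenvector, and is scalar. Thus $\cH^{(n)}$ is an irreducible CCR representation of $G_{n}$, and by the case already proved $\HS(\cH^{(n)})$ is cyclic for $G_{n}$. The submodules of $\X$ generated by the spaces $\HS(\cH^{(n)})$ are therefore cyclic. They increase and have dense union. By (D1) and (D3), $\X$ is cyclic.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
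If $\pi$ has a maximal spanning vector then $\alpha$ is cyclic. Conversely, suppose that $\alpha$ is cyclic. Take $\cD=\cH$ in \S\ref{sec:perturb}, let $v$ be stable, and let $(g_{n})$ be escaping. We assume that $z_{v}\neq0$ and derive a contradiction.

\emph{Case 1: $\M$ has a normal tracial state $\tau$ with $\tau(z_{v})=1$.} Since $0\neq z_{\tau}\leq z_{v}$, we have $z_{\tau}(1-P_{v})\neq0$. By (D1) and (D3),
\[
\delta\eqdf1-\dim_{\tau}P_{v}\X\geq\dim_{\tau}(1-P_{v})\X>0.
\]
Choose $f\in L^{1}(G)$ with $\|1-\alpha(f)\|_{\tau}<\delta$. Let
\[
B_{n}\eqdf\alpha(f)\alpha(g_{n})(vv^{*})\in P_{v}\X,\qquad m_{n}\eqdf1-Q_{B_{n}}.
\]
Then $m_{n}B_{n}=0$, and $\tau(m_{n})\geq\delta$ by (D2). Let $m$ be a weak cluster point of $(m_{n})$. Proposition \ref{prop:key} gives $\tau(m\alpha(f))=0$, and so
\[
\delta\leq\tau(m)=\tau\bigl(m(1-\alpha(f))\bigr)\leq\|1-\alpha(f)\|_{\tau}<\delta,
\]
which is impossible.

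\emph{Case 2: there is no such trace.} Let $G$ act on $L^{2}(\M z_{v})$ by $\sigma(g)\xi=\alpha(g)\xi\alpha(g)^{-1}$. A non-zero invariant vector in the positive cone $\cP$ would give a normal positive functional invariant under conjugation by $\alpha(G)$. As $\alpha(G)$ generates $\M$, this functional would be a trace. Hence Lemma \ref{lem:cone} applies.

Let $\xi\in\cP$ represent the functional $b\mapsto\langle b(vv^{*}),vv^{*}\rangle$ on $\M z_{v}$, and let $\zeta\in\cP$ represent a faithful normal state. Given $\varepsilon>0$, take $F$ from Lemma \ref{lem:cone}. By \eqref{eq:translate} there is $g$ with $\beta(hg)<\varepsilon$ for all $h\in F$, and one of these elements satisfies $\langle\sigma(hg)\xi,\zeta\rangle\leq\varepsilon\|\xi\|$. We may therefore replace $(g_{n})$ by an escaping sequence for which $\xi_{n}=\sigma(g_{n})\xi$ satisfies $\langle\xi_{n},\zeta\rangle\to0$.

Let $p_{n}\in\M z_{v}$ be the support of the positive part of $\omega_{\xi_{n}}-\omega_{\zeta}$. Then
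\[
\|\omega_{\xi_{n}}-\omega_{\zeta}\|=\|\xi_{n}\|^{2}+\|\zeta\|^{2}-2\omega_{\xi_{n}}(z_{v}-p_{n})-2\omega_{\zeta}(p_{n}).
\]
Comparing with \eqref{eq:ps} gives
\[
\|(z_{v}-p_{n})\alpha(g_{n})(vv^{*})\|^{2}+\omega_{\zeta}(p_{n})\leq\langle\xi_{n},\zeta\rangle\to0.
\]
Since $\omega_{\zeta}$ is faithful, $p_{n}\to0$ strongly. Lemma \ref{lem:singular} now gives $z_{v}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:exist}(i) and Theorems \ref{thm:criterion} and \ref{thm:cyclic}. In part (ii), if $G$ is unimodular then $\pi$ is CCR and $\cD_{\pi}=\cH$ with an equivalent norm, so part (i) applies.

Suppose that $G$ is not unimodular. Take $\cD=\cD_{\pi}$ in \S\ref{sec:perturb}, let $v$ be stable, and let $(g_{n})$ be the sequence from Lemma \ref{lem:exist}(ii). It satisfies \eqref{eq:bounded} by \eqref{eq:semi}. Let $(u_{k})$ be an approximate identity of probability densities, and put $a_{k}=\alpha(u_{k})^{*}\alpha(u_{k})$. Then $0\leq a_{k}\leq1$ and $a_{k}\to1$ strongly.

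For fixed $k$ we have $\alpha(g_{n})a_{k}\alpha(g_{n})^{-1}\to0$ strongly, because $(g_{n}^{-1})$ is escaping for $\alpha$. Hence if $k(n)\to\infty$ slowly enough, the operators
\[
p_{n}\eqdf z_{v}\,\alpha(g_{n})a_{k(n)}\alpha(g_{n})^{-1}
\]
tend to $0$ strongly. Moreover
\[
\|(z_{v}-p_{n})\alpha(g_{n})(vv^{*})\|\leq\|(1-a_{k(n)})(vv^{*})\|\to0.
\]
By Lemma \ref{lem:singular}, $v$ is maximal spanning.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
All irreducible representations of these groups are CCR. This is due to Harish-Chandra \cite{HC} and Bernstein \cite{Ber} for reductive groups over archimedean and non-archimedean fields respectively, to Dixmier and Kirillov \cite{Ki} for nilpotent groups, and to Ol'shanskii \cite{Ol} for trees. Apply Theorem \ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:povm}]
Take $v$ from Theorem \ref{thm:main}(ii), scaled so that $\|Cv\|=1$. The measure is normalized by \eqref{eq:schur}. The outcome distribution of a density operator $A$ has the continuous density $g\mapsto\langle A\pi(g)v,\pi(g)v\rangle$, and this function determines $A$.
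\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counterexample}]
Let $\Gamma$ be free on $a,b,t$, let $\Lambda=\langle a,b\rangle$, and let $\pi$ be the permutation representation on $\ell^{2}(\Gamma/\Lambda)$. Write $o$ for the coset $\Lambda$. Since $\Lambda$ is a free factor, $\Lambda\cap g\Lambda g^{-1}=\{1\}$ for $g\notin\Lambda$. So $\Lambda$ acts freely on the cosets other than $o$.

By Kesten's theorem \cite{Ke}, the operator $\frac{1}{4}\pi(a+a^{-1}+b+b^{-1})$ has norm $\sqrt{3}/2$ on $\delta_{o}^{\perp}$. Its powers therefore converge in norm to $\delta_{o}\delta_{o}^{*}$. Multiplying by elements of $\pi(\Gamma)$ on both sides, we see that the closure of $\pi(\ell^{1}(\Gamma))$ contains all matrix units. Thus $\pi$ is irreducible and GCR.

The representation $\alpha$ is the permutation representation on pairs of cosets. The pairs $(o,to)$ and $(o,t^{2}o)$ have trivial stabilizers. They lie in different orbits, as the exponent sum of $t$ shows. Hence $\alpha$ has $\ell^{2}(\Gamma)\oplus\ell^{2}(\Gamma)$ as a direct summand. This summand has dimension $2$ for the canonical trace, so by (D3) $\alpha$ has no cyclic vector.
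\end{proof}

\end{document}
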